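\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\wA}{\widetilde A}
\newcommand{\wB}{\widetilde B}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Negative Orlicz-Sobolev norms\\ without singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the negative norm theorem of Breit and Cianchi.
The divergence equation is solved by the gradient of a compactly supported
potential, plus a field whose gradient is bounded by the maximal function.
The potential is estimated by differentiating the entropy of mixing along the
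heat flow. No result on singular integrals, interpolation or rearrangements
is used, and the argument applies to every John domain.
\end{abstract}

\section{Introduction}\label{intro}

Let $\Omega$ be a bounded connected open subset of $\R^n$, $n\ge2$, and let
$u\in L^1(\Omega)$ have mean value $u_\Omega$. Given a Young function $A$ with
conjugate $\wA$, the distribution $\nabla u$ can be measured by the negative
norm
\begin{equation}\label{neg}
\|\nabla u\|_{W^{-1,A}(\Omega,\R^n)}
=\sup_{0\ne\varphi\in C_0^\infty(\Omega,\R^n)}
\frac{\int_\Omega u\,\Div\varphi\,dx}{\|\nabla\varphi\|_{L^{\wA}(\Omega)}}.
\end{equation}
If $A(t)=t^p$ with $1<p<\infty$ and $\Omega$ is Lipschitz, this quantity is
equivalent to $\|u-u_\Omega\|_{L^p(\Omega)}$, by a theorem of Ne\v cas
\cite{Ne}. The equivalence is lost at $p=1$ and $p=\infty$. Breit and Cianchi
\cite[Theorem 3.1]{BC} found a substitute for general Young functions. On
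domains with the cone property, \eqref{neg} controls the norm of $u-u_\Omega$
in a second Orlicz space $L^B(\Omega)$, provided that $A$ and $B$ satisfy two
balance conditions. They used this to recover the pressure of non-Newtonian
fluids. In their form near infinity, the conditions are also necessary
\cite[Theorem 3.13]{BCD}.

The proof in \cite{BC} splits $\Omega$ into starshaped pieces and applies
Bogovski\u\i's formula \cite{Bo} on each. This leads to a singular integral
with variable kernel. A weak type bound for its maximal truncation, a Whitney
covering and an iteration give a rearrangement estimate. Hardy inequalities in
Orlicz spaces and Calder\'on's interpolation theorem complete the argument.

The purpose of this note is to prove the same theorem, stated as Theorem
\ref{main} below, without any of these tools. Apart from elementary facts about
the Laplace and heat equations, we quote only the Orlicz form of H\"older's
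inequality and the Hardy-Littlewood maximal theorem. To solve
$\Div\varphi=f$, we spread the mass that $f$ places at each point $y$ radially
over a ball which reaches halfway to $\partial\Omega$. By the mean value
property, this changes $f$ by the Laplacian of a compactly supported function
$w$. We then slide all the balls to a fixed one, which costs only the maximal
function of $f$. The Hessian of $w$ is estimated through the monotonicity of
one explicit integral along the heat flow (Lemma \ref{heat}), and the balance
conditions enter only in a calculus inequality (Lemma \ref{balance}).

Several ingredients have precedents. Sliding a bump function along curves is
the method of Acosta, Dur\'an and Muschietti \cite{ADM} for John domains; see
also the decomposition technique of \cite{DRS}, which covers
$A=B\in\Delta_2\cap\nabla_2$. Our first step is a dual form of the removal of a
harmonic part in the proof of Korn's inequality by Kondratiev and Oleinik
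\cite{KO}, of which \cite{Co} gives a recent account. A related splitting at
the scale of the distance to the boundary appears in \cite{XXG}, in $L^2$.
Estimating second derivatives by a convex function along the heat flow is due
to Petermichl and Volberg \cite{PV} and Nazarov and Volberg \cite{NV}, and was
carried over to Young functions of power-like growth in \cite{KS}. Sharp
logarithmic bounds for second order Riesz transforms, including bounds on
characteristic functions, were obtained by martingale methods in \cite{Os,BO}.
Reduction to characteristic functions goes back to Stein and Weiss \cite{SW},
and the Orlicz bounds of Theorem \ref{hess} are known from the work of Cianchi
\cite{Ci}. What appears to be new is the proof of these bounds by Lemmas
\ref{heat} and \ref{balance}, and the direct reduction of the negative norm
theorem to them.

\section{Orlicz spaces and John domains}\label{prelim}

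By a Young function we mean a convex, left-continuous function
$A:[0,\infty)\to[0,\infty]$ with $A(0)=0$ which, on $(0,\infty)$, is not
identically $0$ or $\infty$. The quotient $A(t)/t$ is then non-decreasing. The
conjugate $\wA(t)=\sup_{r\ge0}(rt-A(r))$ is again a Young function, and its
conjugate is $A$. We write $\|v\|_A=\|v\|_{L^A(\Omega)}$ for the Luxemburg norm,
so that $\|v\|_A\le1$ exactly when $\int_\Omega A(|v|)\,dx\le1$. Vectors and
matrices carry the Euclidean norm, and functions on $\Omega$ are extended by
zero. H\"older's inequality and its converse \cite[Chapter 4, Section 8]{BS}
state that, for every measurable $v$,
\begin{equation}\label{holder}
\|v\|_A\le\sup\Big\{\int_\Omega|vg|\,dx:\ \|g\|_{\wA}\le1\Big\}\le2\|v\|_A .
\end{equation}

If a kernel $k\ge0$ satisfies $\int_\Omega k(x,y)\,dy\le K$ for all $x$ and
$\int_\Omega k(x,y)\,dx\le K$ for all $y$, then
\begin{equation}\label{jensen}
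\Big\|\int_\Omega k(\cdot,y)f(y)\,dy\Big\|_A\le K\|f\|_A .
\end{equation}
To see this, integrate in $x$ Jensen's inequality
$A\big(\frac1K\int k|f|\,dy\big)\le\frac1K\int k\,A(|f|)\,dy$.

Set $d(x)=\operatorname{dist}(x,\partial\Omega)$. For $v\in L^1(\Omega)$, smooth
test functions suffice in \eqref{holder}:
\begin{equation}\label{dual}
\|v\|_A\le\sup\Big\{\int_\Omega vg\,dx:\ g\in C_0^\infty(\Omega),\
\|g\|_{\wA}\le1\Big\}.
\end{equation}
Indeed, if $\|g\|_{\wA}\le1$ and
$g_j=\operatorname{sign}(v)\min\{|g|,j\}\chi_{\{d>1/j\}}$, then
$\int vg_j\nearrow\int|vg|$. Fine mollifications of $g_j$ lie in
$C_0^\infty(\Omega)$, have norm at most $1$ by \eqref{jensen}, and converge to
$g_j$ boundedly and a.e.

The maximal function $Mf(x)$ is the supremum of the mean values of $|f|$ over
the balls $B_r(x)$. By \cite[Chapter I, Theorem 1]{St},
\begin{equation}\label{weak}
|\{Mf>\lambda\}|\le5^n\lambda^{-1}\|f\|_{L^1(\R^n)}\qquad\text{for }\lambda>0.
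\end{equation}

We call $\Omega$ a John domain, with center $x_0\in\Omega$ and constant
$\kappa\ge1$, if every $y\in\Omega$ is joined to $x_0$ by a $1$-Lipschitz curve
$\gamma:[0,\ell]\to\Omega$, with $\gamma(0)=y$, such that
\begin{equation}\label{john}
t\le\kappa\,d(\gamma(t))\qquad\text{for }0\le t\le\ell .
\end{equation}
The cone property requires each point of $\Omega$ to be the vertex of a
congruent copy, lying in $\Omega$, of one fixed finite cone. It implies that
$\Omega$ is a John domain. In fact, it gives $h,\theta\in(0,1)$ such that every
$y$ has a unit vector $e$ with $d(y+te)\ge\theta t$ for $0\le t\le h$. The
point $y+he$ lies in the compact set $\{x\in\Omega:d(x)\ge\theta h\}$. Cover
this set by finitely many balls of radius $\theta h/2$ centered in it, and join
their centers to a fixed $x_0$ by polygonal paths in $\Omega$. Each point of
the set is then joined to $x_0$ by a path of length at most $L$ on which
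$d\ge\varepsilon$, for fixed $L,\varepsilon>0$. Hence \eqref{john} holds with
$\kappa=\max\{1/\theta,(h+L)/\varepsilon\}$.

\section{The negative norm theorem and the divergence equation}\label{sec3}

The balance conditions of \cite{BC} on two Young functions $A$ and $B$ ask for
a constant $c>0$ such that
\begin{equation}\label{b1}
t\int_0^t\frac{B(s)}{s^2}\,ds\le A(ct)\qquad\text{for }t\ge0,
\end{equation}
and
\begin{equation}\label{b2}
t\int_0^t\frac{\wA(s)}{s^2}\,ds\le\wB(ct)\qquad\text{for }t\ge0.
\end{equation}
Replacing $(A,B)$ by $(\wB,\wA)$ interchanges the two conditions.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with the cone property
or, more generally, a John domain, and let $\kappa$ be its John constant. If
the Young functions $A$ and $B$ satisfy \eqref{b1} and \eqref{b2}, then every
$u\in L^1(\Omega)$ obeys
\begin{equation}\label{mainineq}
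C_1\|u-u_\Omega\|_{L^B(\Omega)}\le\|\nabla u\|_{W^{-1,A}(\Omega,\R^n)}
\le C_2\|u-u_\Omega\|_{L^A(\Omega)},
\end{equation}
where $C_1>0$ depends only on $n$, $\kappa$ and $c$, and $C_2=2\sqrt n$.
\end{theorem}

\begin{example}\label{ex}
The functions $A(t)=t\log(1+t)$ and $B(t)=t^2/(1+t)$ satisfy \eqref{b1} and
\eqref{b2} with $c=2$. For \eqref{b2}, note that $\wA(t)\le t^2/2$ and
$\wB(t)\ge t^2/4$ on $[0,1]$, while $\wB=\infty$ on $(1,\infty)$. Thus the
negative $L\log L$ norm of $\nabla u$ controls $u-u_\Omega$ in $L^1$. The pair
$(\wB,\wA)$ shows that the negative $L^\infty$ norm controls $u-u_\Omega$ in
$\exp L$.
\end{example}

Theorem \ref{main} follows by duality from a result on the divergence equation.
Only smooth data are needed.

\begin{theorem}\label{div}
Let $\Omega$ be a John domain with constant $\kappa$. There are a function
$\omega\in C_0^\infty(\Omega)$ and a linear map
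$T:C_0^\infty(\Omega)\to C_0^\infty(\Omega,\R^n)$ such that
\begin{equation}\label{diveq}
\Div Tf=f-\omega\int_\Omega f\,dy
\end{equation}
and, whenever $A$ and $B$ satisfy \eqref{b1} and \eqref{b2},
\begin{equation}\label{divest}
\|\nabla Tf\|_B\le C(n,\kappa)\,c\,\|f\|_A .
\end{equation}
\end{theorem}

Inequality \eqref{divest} rests on two estimates in which the shape of $\Omega$
plays no role.

\begin{theorem}\label{hess}
Let $A$ and $B$ satisfy \eqref{b1} and \eqref{b2}. Then, for
$w,f\in C_0^\infty(\Omega)$,
\begin{equation}\label{hessest}
\|\nabla^2w\|_B\le C(n)\,c\,\|\Delta w\|_A
\qquad\text{and}\qquad
\|Mf\|_B\le C(n)\,c\,\|f\|_A .
\end{equation}
\end{theorem}

Both are proved with the help of the entropy of mixing
\[
H(a,b)=a\log\Big(1+\frac ba\Big)+b\log\Big(1+\frac ab\Big)
\qquad\text{for }a,b>0,
\]
with $H(a,b)=0$ if $ab=0$. This function is homogeneous of degree one and
non-decreasing in each variable.

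Let $\T$ be a flat torus, obtained from a cube containing $\overline\Omega$ in
its interior by identifying opposite faces. Let $P_\tau$ be the heat semigroup
on $\T$. It acts by convolution with a smooth positive kernel of integral one,
which tends uniformly to $1/|\T|$ as $\tau\to\infty$.

\begin{lemma}\label{heat}
For all measurable sets $E,G\subset\T$,
\[
\int_0^\infty\!\!\int_\T|\nabla P_\tau\chi_E|\,|\nabla P_\tau\chi_G|\,dx\,d\tau
\le H(|E|,|G|).
\]
\end{lemma}

\begin{proof}
We may assume that $|E|,|G|>0$. For $\tau>0$, the functions $a=P_\tau\chi_E$
and $b=P_\tau\chi_G$ are smooth, with values in $(0,1]$. Set
\[
\Psi(\tau)=\int_\T\Big(H(a,b)-\frac{ab}2\Big)\,dx .
\]
The second derivatives of $H$ are $H_{aa}=-\frac{b}{a(a+b)}$,
$H_{ab}=\frac1{a+b}$ and $H_{bb}=-\frac{a}{b(a+b)}$. The heat equation and an
integration by parts therefore give
\begin{align*}
\Psi'(\tau)
&=\int_\T\Big[\frac1{a+b}\Big(\frac ba|\nabla a|^2+\frac ab|\nabla b|^2
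-2\nabla a\cdot\nabla b\Big)+\nabla a\cdot\nabla b\Big]dx\\
&\ge\int_\T\Big[\frac2{a+b}\big(|\nabla a||\nabla b|-\nabla a\cdot\nabla b\big)
+\nabla a\cdot\nabla b\Big]dx
\ \ge\ \int_\T|\nabla a||\nabla b|\,dx,
\end{align*}
where the last step uses $a+b\le2$. Since $\log(1+z)\ge z/(1+z)$, we have
$H(a,b)\ge2ab/(a+b)\ge ab$, so $\Psi\ge0$. As $\tau\to\infty$, $a\to|E|/|\T|$
and $b\to|G|/|\T|$ uniformly, so $\lim\Psi\le H(|E|,|G|)$ by homogeneity.
Integrating $\Psi'$ over $(0,\infty)$ proves the lemma.
\end{proof}

Given functions $f$ and $g$ on $\Omega$, put $\mu(s)=|\{|f|>s\}|$,
$\nu(t)=|\{|g|>t\}|$ and
\[
J(f,g)=\int_0^\infty\!\!\int_0^\infty H(\mu(s),\nu(t))\,ds\,dt .
\]

\begin{lemma}\label{balance}
If $A$ and $B$ satisfy \eqref{b1} and \eqref{b2}, then
$J(f,g)\le16c\,\|f\|_A\|g\|_{\wB}$ for $f\in L^A(\Omega)$ and
$g\in L^{\wB}(\Omega)$.
\end{lemma}

\begin{proof}
We have $J(f,g)=I(f,g)+I(g,f)$, where
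\[
I(f,g)=\int_0^\infty\!\!\int_0^\infty
\mu(s)\log\Big(1+\frac{\nu(t)}{\mu(s)}\Big)\,ds\,dt
\]
and the integrand is zero if $\mu(s)=0$. It is enough to deduce
$I(f,g)\le8c\|f\|_A\|g\|_{\wB}$ from \eqref{b1}, since the same statement for
the pair $(\wB,\wA)$ bounds $I(g,f)$. As $I(\alpha f,\beta g)=\alpha\beta I(f,g)$
for $\alpha,\beta>0$, we may assume that $\|2cf\|_A=\|g\|_{\wB}=1$, and must
show that $I(f,g)\le4$.

Let $\sigma(t)=\wB(t)/t$. If $\sigma(t)<r$, then
$2rt\le B(2r)+\wB(t)\le B(2r)+rt$, that is, $t\le B(2r)/r$. Hence, by
\eqref{b1},
\begin{equation}\label{logint}
\int_0^\infty\log^+\frac s{\sigma(t)}\,dt
=\int_0^s|\{\sigma<r\}|\,\frac{dr}r
\le\int_0^s\frac{B(2r)}{r^2}\,dr\le\frac{A(2cs)}s .
\end{equation}
The last term is finite for small $s$, so the non-decreasing function $\sigma$
is positive. Now $\log(1+z)\le2\log\lambda+z/\lambda^2$ for $z\ge0$ and
$\lambda\ge1$. The choice $\lambda=\max\{1,s/\sigma(t)\}$ gives
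\[
\mu(s)\log\Big(1+\frac{\nu(t)}{\mu(s)}\Big)
\le2\mu(s)\log^+\frac s{\sigma(t)}
+\nu(t)\min\Big\{1,\frac{\sigma(t)^2}{s^2}\Big\}.
\]
Integrate the first term in $t$ by \eqref{logint}, and the second in $s$. Since
$A(2cs)/s$ and $\wB(t)/t$ are non-decreasing, we obtain
\begin{align*}
I(f,g)&\le2\int_0^\infty\mu(s)\frac{A(2cs)}s\,ds
+2\int_0^\infty\nu(t)\frac{\wB(t)}t\,dt\\
&\le2\int_\Omega A(2c|f|)\,dx+2\int_\Omega\wB(|g|)\,dx\le4 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{hess}]
Let $g\in C_0^\infty(\Omega)$, take first $f=\Delta w$, and regard all three
functions as defined on $\T$. The integral
$\int_\T P_\tau g\,P_\tau\partial_i\partial_jw\,dx$ tends to $0$ as
$\tau\to\infty$, because $\partial_i\partial_jw$ has mean value zero. Its
derivative in $\tau$ is $-2\int_\T\partial_iP_\tau f\,\partial_jP_\tau g\,dx$.
Therefore
\[
\int_\Omega g\,\partial_i\partial_jw\,dx
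\le2\int_0^\infty\!\!\int_\T|\nabla P_\tau f|\,|\nabla P_\tau g|\,dx\,d\tau .
\]
Insert $f=\int_0^\infty(\chi_{\{f>s\}}-\chi_{\{f<-s\}})\,ds$ and the same
formula for $g$. By the triangle inequality, Lemma \ref{heat} and the
monotonicity of $H$, the right-hand side is at most $8J(f,g)$. Lemma
\ref{balance} and \eqref{dual} yield
$\|\partial_i\partial_jw\|_B\le128c\|\Delta w\|_A$.

Next, for sets $E,G\subset\Omega$ of positive measure, \eqref{weak} and the
bound $M\chi_E\le1$ give
\[
5^{-n}\!\int_GM\chi_E\,dx\le\int_0^1\min\Big\{|G|,\frac{|E|}\lambda\Big\}d\lambda
\le\int_0^1\frac{2|E||G|}{|E|+\lambda|G|}\,d\lambda\le2H(|E|,|G|).
\]
For any $f$ we have $Mf\le\int_0^\infty M\chi_{\{|f|>s\}}\,ds$, and so
$\int_\Omega|g|\,Mf\,dx\le2\cdot5^nJ(f,g)$. Lemma \ref{balance} and
\eqref{dual} give the second inequality in \eqref{hessest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
Fix a radial function $\rho\ge0$ in $C_0^\infty(B_1(0))$ with integral one. For
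$y\in\Omega$, set
\[
r(y)=\frac{d(y)}2,\qquad
\omega_y(x)=\frac1{r(y)^n}\,\rho\Big(\frac{x-y}{r(y)}\Big).
\]
Since $d$ is $1$-Lipschitz,
\begin{equation}\label{comp}
r(y)\le d(x)\le3r(y)\qquad\text{if }|x-y|\le r(y).
\end{equation}
Given $f\in C_0^\infty(\Omega)$, let $Sf=\int_\Omega f(y)\,\omega_y\,dy$, which
also belongs to $C_0^\infty(\Omega)$. We have $\int\omega_y(x)\,dx=1$, and
\eqref{comp} gives $\int\omega_y(x)\,dy\le C(n)$. Thus, by \eqref{jensen},
\begin{equation}\label{S}
\|Sf\|_A\le C(n)\|f\|_A .
\end{equation}

\emph{Step 1: from $f$ to $Sf$.} Let $\Gamma$ be the fundamental solution of
the Laplacian, and let $w=\Gamma*(f-Sf)$. Then $w$ is smooth,
$\Delta w=f-Sf$, and
\[
w(x)=\int_\Omega f(y)\Big[\Gamma(x-y)-\int\Gamma(x-z)\,\omega_y(z)\,dz\Big]dy .
\]
By the mean value property, the bracket vanishes if $|x-y|>r(y)$. Hence
$w\in C_0^\infty(\Omega)$, by \eqref{comp}. Theorem \ref{hess} and \eqref{S}
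give
\begin{equation}\label{w}
\|\nabla^2w\|_B\le C(n)\,c\,\|f\|_A .
\end{equation}

\emph{Step 2: from $Sf$ to a multiple of $\omega=\omega_{x_0}$.} We first
choose the curves measurably. Fix a dense sequence $\{y_k\}$ in $\Omega$, and a
curve satisfying \eqref{john} for each $y_k$. For $y\in\Omega$, take the first
$k$ with $|y-y_k|\le r(y_k)$. Let $\gamma_y:[0,\ell(y)]\to\Omega$ run from $y$
to $y_k$ along a segment at unit speed, and then follow the curve of $y_k$. The
segment has length at most $r(y_k)$. Moreover, $r(y_k)\le d$ on the segment,
and $r(y_k)\le\frac{\kappa+1}2d\le\kappa d$ on the curve of $y_k$. Thus
$\gamma_y(t)$ is a Borel function of $(y,t)$, and
\begin{equation}\label{john2}
t\le2\kappa\,d(\gamma_y(t)).
\end{equation}
In particular, $\ell(y)\le2\kappa\,d(x_0)$ and
$d(\gamma_y(t))\ge d(y)/(1+2\kappa)$.

Abbreviate $\gamma=\gamma_y(t)$ and $r=r(\gamma_y(t))$. These are Lipschitz
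functions of $t$, with $|\dot\gamma|\le1$ and $|\dot r|\le\frac12$. For a.e.\
$t$, the chain rule gives
\[
\partial_t\,\omega_\gamma=-\Div V_{y,t},\qquad\text{where}\quad
V_{y,t}(x)=\Big(\dot\gamma+\frac{\dot r}r(x-\gamma)\Big)\omega_\gamma(x).
\]
Define
\[
v(x)=\int_\Omega f(y)\int_0^{\ell(y)}V_{y,t}(x)\,dt\,dy .
\]
For $y\in\supp f$, the lengths $\ell(y)$ are bounded and the radii $r$ are
bounded away from zero. Hence $v\in C_0^\infty(\Omega,\R^n)$, and
\[
\Div v=\int_\Omega f(y)\,(\omega_y-\omega_{x_0})\,dy=Sf-\omega\int_\Omega f\,dy .
\]
We have $|\nabla V_{y,t}(x)|\le C(n)\,r^{-n-1}$, and this gradient vanishes
unless $|x-\gamma|\le r$. In that case, \eqref{comp} and \eqref{john2} show
that
\[
r\ge\frac{d(x)}3,\qquad t\le4\kappa\,d(x),\qquad
|x-y|\le r+t\le5\kappa\,d(x).
\]
Consequently,
\begin{equation}\label{v}
|\nabla v(x)|\le\frac{C(n)\,\kappa}{d(x)^n}\int_{B_{5\kappa d(x)}(x)}|f|\,dy
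\le C(n)\,\kappa^{n+1}Mf(x).
\end{equation}

The linear map $Tf=\nabla w+v$ satisfies \eqref{diveq}. Inequality
\eqref{divest} follows from \eqref{w}, \eqref{v} and the second estimate in
\eqref{hessest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $N=\|\nabla u\|_{W^{-1,A}(\Omega,\R^n)}$ and $m=\int_\Omega u\,\omega\,dx$.
For the first inequality we may assume that $N<\infty$. Theorem \ref{div},
applied to the pair $(\wB,\wA)$, gives
\[
\int_\Omega(u-m)\,g\,dx=\int_\Omega u\,\Div Tg\,dx
\le N\|\nabla Tg\|_{\wA}\le C(n,\kappa)\,c\,N\|g\|_{\wB}
\]
for every $g\in C_0^\infty(\Omega)$. By \eqref{dual},
$\|u-m\|_B\le C(n,\kappa)\,c\,N$. Inequality \eqref{jensen} with $k=1/|\Omega|$
gives $\|u_\Omega-m\|_B\le\|u-m\|_B$. Hence
$\|u-u_\Omega\|_B\le2C(n,\kappa)\,c\,N$.

For the second inequality, let $\varphi\in C_0^\infty(\Omega,\R^n)$. Since
$\int_\Omega\Div\varphi\,dx=0$ and $|\Div\varphi|\le\sqrt n\,|\nabla\varphi|$,
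\eqref{holder} yields
\[
\int_\Omega u\,\Div\varphi\,dx=\int_\Omega(u-u_\Omega)\Div\varphi\,dx
\le2\sqrt n\,\|u-u_\Omega\|_A\|\nabla\varphi\|_{\wA}.\qedhere
\]
\end{proof}

\begin{remark}
Although it is not needed above, Theorem \ref{div} extends to all
$f\in L^A(\Omega)$, as in \cite[Theorem 3.6]{BC}. By Example \ref{ex}, $T$
extends continuously to a map from $L\log L(\Omega)$ into
$W_0^{1,1}(\Omega,\R^n)$, and \eqref{diveq} persists. Since $B$ grows at least
linearly, \eqref{b1} implies that $L^A(\Omega)\subset L\log L(\Omega)$. By
truncation and mollification, each $f\in L^A(\Omega)$ is the limit in
$L\log L(\Omega)$ of functions $f_j\in C_0^\infty(\Omega)$ with
$\|f_j\|_A\le\|f\|_A$. A subsequence of $\{\nabla Tf_j\}$ converges a.e.\ to
$\nabla Tf$, and Fatou's lemma gives \eqref{divest} for $f$.
\end{remark}

\end{document}
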